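# Truthfulness Characterizations Via the Largest Convex Minorant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frongillo and Kash showed that an affine score is truthful exactly when it is given by subgradients of a convex function. Their theorem allows any set of types in any real vector space, and scores of $-\infty$. We give a shorter proof at this level of generality, using the largest convex function below the truthful payoff. The same function, with an observation about the rows and columns of the regret table, proves their generalization to properties. It also determines when the convex function can be taken real-valued. The ingredients are classical, and the saving is modest for the first theorem and larger for the second.

## 1 Introduction

A principal who needs information held by an agent must make honesty the agent's best option. Auction theory meets this problem when the information is a valuation, and statistics meets it when the information is a forecast. In both fields the payoff $\mathsf A(s,t)$ for reporting $s$ is affine in the true type $t$, and the truthful payoff schemes turn out to be families of tangents to convex functions. Frongillo and Kash [2021] made this into a single theorem, with no condition on the shape or dimension of the type space $\mathcal T$.

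The work in proving it lies in producing the convex function. The truthful payoff $g(t)=\mathsf A(t,t)$ is defined only on $\mathcal T$. It must be extended to the convex hull of $\mathcal T$ so that every score stays below it. Frongillo and Kash build the extension from the scores. We build it from $g$ alone, as the largest convex function that does not exceed $g$. Truthfulness says that each score is itself a convex function not exceeding $g$, so the scores lie below the extension by definition.

### 1.1 Our Contribution

We prove the main theorem of Frongillo and Kash (Theorem 1) directly from the definitions. Their proof of necessity has two stages. The first expands each point of the convex hull as a convex combination of types, to show that the scores extend there unambiguously. The second takes the upper envelope of the extended scores and checks its subgradients. Our proof has no counterpart of the first stage, since our convex function does not depend on how the scores are extended.

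We then prove their generalization to properties (Theorem 2). The original argument uses a lemma on flat parts of convex functions, a chain of equivalences for one direction, and four separate verifications for the other. Here both directions come from one observation: if a nonnegative table has a zero in every row and every column, then its row minima and column minima occupy the same positions.

As a by-product, our convex function is real-valued on the convex hull whenever any valid choice is (Corollary 1). The upper envelope lacks this property.

The improvement has limits. The original proof of Theorem 1 is already short, and its first stage can also be bypassed by fixing arbitrary extensions of the scores. For real-valued mechanisms in finite dimensions, arguments as short as ours are in the literature, and we do not improve on them. Our claim is a simplification of the only proof we know of the full statement.

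### 1.2 Related Work

The subgradient characterization of proper scoring rules is due to McCarthy [1956] and Savage [1971], and to Gneiting and Raftery [2007] for general convex sets of distributions. For mechanisms it goes back to Myerson [1981] and Rochet [1985], and Archer and Kleinberg [2008] treat non-convex type spaces. Waggoner [2021] develops linear functions with infinite values and applies them to scoring rules with finitely many outcomes. We use his axioms for such functions.

The largest convex minorant is a standard construction [Rockafellar 1970, §5]. Extension of convex functions from non-convex domains is studied by Peters and Wakker [1987] and Yan [2014]. It is also classical that convexifying a function preserves its value and subgradients wherever it has a subgradient [Ekeland and Temam 1976, Ch. I, §5]. Our proof of Theorem 1 is that argument, with the topology removed and infinite slopes allowed.

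The closest work on incentives is by Hart and Nisan [2026]. For mechanisms on subsets of $\mathbb R^k$ with a compact convex set of allocations, they identify the smallest and largest extensions of the buyer's payoff. The smallest is the upper envelope of the menu. The largest is the analogue of our function with slopes restricted to feasible allocations, and their Proposition 3 uses the same two-sided bound as we do. Their setting excludes infinite scores and infinite-dimensional types.

None of these results is assumed below.

### 1.3 Notation

Let $\mathcal V$ be a real vector space, $\mathcal T\subseteq\mathcal V$ a nonempty set, and $\mathsf{Conv}(\mathcal T)$ its convex hull. Write $\overline{\mathbb R}=\mathbb R\cup\{\pm\infty\}$, with $0\cdot(\pm\infty)=0$. A function into $\overline{\mathbb R}$ is *convex* if its epigraph is convex.

A function $\ell:\mathcal V\to\overline{\mathbb R}$ is *linear* if $\ell(\lambda x)=\lambda\ell(x)$ for real $\lambda$, and $\ell(x+y)=\ell(x)+\ell(y)$ whenever the two terms are not opposite infinities. An *affine* function is one of the form $a=\ell+c$ with $c\in\mathbb R$, and $\ell$ is its *linear part*.

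Frongillo and Kash work with the functions $\ell_1+\infty\cdot\ell_2$, where $\ell_1,\ell_2$ are real-valued and linear. These satisfy the axioms, as one sees from the signs of $\ell_2(x)$ and $\ell_2(y)$. The subgradients we produce are always linear parts of the given scores, so our proofs hold for either class.

We use two immediate consequences of the definitions.

**Fact 1.** *For any $g:\mathcal T\to\mathbb R$ there is a largest convex function $\check g:\mathcal V\to\overline{\mathbb R}$ with $\check g\le g$ on $\mathcal T$.*

Take the supremum of all such functions. Its epigraph is an intersection of convex sets.

**Fact 2.** *An affine function $a=\ell+c$ is convex, and if $a(s)$ is finite then*
$$a(x)=a(s)+\ell(x-s)\qquad\text{for all }x\in\mathcal V. \tag{1}$$

Both claims follow from the axioms, because opposite infinities never meet. Convexity concerns only points where $\ell<\infty$, and in (1) the term $\ell(-s)$ is finite.

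## 2 Affine Scores

We first recall the model.

**Definition 1.** An *affine score* is a map $\mathsf A:\mathcal T\times\mathcal T\to\overline{\mathbb R}$ such that each $\mathsf A(s,\cdot)$ is the restriction of an affine function $a_s=\ell_s+c_s$ on $\mathcal V$. It is *truthful* if $\mathsf A(s,t)\le\mathsf A(t,t)$ for all $s,t\in\mathcal T$.

**Definition 2.** Let $G$ be finite on $\mathcal T$. A linear $d:\mathcal V\to\overline{\mathbb R}$ is a *subgradient* of $G$ at $s\in\mathcal T$, written $d\in\partial G_s$, if
$$G(s)+d(x-s)\le G(x)\qquad\text{for all }x\in\mathcal T. \tag{2}$$

As in the original, scores are assumed *regular*: $\mathsf A(s,t)<\infty$ always, and $\mathsf A(s,s)$ is finite. A family $\{d_s\}$ of linear functions is regular if the values $d_s(t)$ meet the same conditions. In particular $\{\ell_s\}$ is regular, since $\ell_s(t)=\mathsf A(s,t)-c_s$.

**Theorem 1** (Frongillo and Kash). *A regular affine score $\mathsf A$ is truthful if and only if there are a convex $G:\mathsf{Conv}(\mathcal T)\to\overline{\mathbb R}$, finite on $\mathcal T$, and a regular family of subgradients $d_s\in\partial G_s$ with*
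$$\mathsf A(s,t)=G(s)+d_s(t-s)\qquad\text{for all }s,t\in\mathcal T. \tag{3}$$

*Proof.* Given (3), inequality (2) says that $\mathsf A(s,t)\le G(t)=\mathsf A(t,t)$.

Conversely, let $\mathsf A$ be truthful, put $g(t)=\mathsf A(t,t)$, and take $G=\check g$. Each $a_s$ is convex and at most $g$ on $\mathcal T$, so $a_s\le G$. As $G(s)\le g(s)=a_s(s)$, equality holds at $s$. Hence by (1),
$$G(s)+\ell_s(x-s)=a_s(x)\le G(x)\qquad\text{for all }x\in\mathcal V.$$
With $d_s=\ell_s$, the equality gives (3) and the inequality gives (2). ∎

The proof defines $G$, and establishes the subgradient inequality, on all of $\mathcal V$. So the theorem is unchanged if (2) is required throughout $\mathsf{Conv}(\mathcal T)$.

### 2.1 When Is $G$ Real-Valued?

Applications often ask for $G$ to be finite on the whole convex hull. The choice $\check g$ achieves this whenever it is possible.

**Corollary 1.** *Let $\mathsf A$ be regular and truthful, and let $g(t)=\mathsf A(t,t)$. Then $\check g$ is real-valued on $\mathsf{Conv}(\mathcal T)$ in each of these cases:*

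1. *some real-valued $G$ satisfies Theorem 1;*
2. *some $a_s$ is real-valued, as in mechanism design;*
3. *$g$ is bounded below.*

*Proof.* The set $\{\check g<\infty\}$ is convex and contains $\mathcal T$, so only a finite lower bound is needed. By maximality, $\check g$ dominates the given $G$ (extended by $+\infty$) in case 1, the function $a_s$ in case 2, and a constant in case 3. ∎

### 2.2 Scoring Rules for Non-Convex $\mathcal P$

For a scoring rule $\mathsf S$, the types form a set $\mathcal P$ of distributions on an outcome space $\mathcal O$, and $\mathsf A(p,q)=\mathbb E_{o\sim q}\,\mathsf S(p,o)$.

If $\mathcal O$ is finite, case 3 applies to every regular proper rule. For each of the finitely many supports $J$ occurring in $\mathcal P$, pick $p_J\in\mathcal P$ with that support. Every $q\in\mathcal P$ with support $J$ then satisfies
$$g(q)\ \ge\ \mathsf A(p_J,q)\ \ge\ \min_{o\in J}\mathsf S(p_J,o)\ >\ -\infty,$$
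where the last step uses the finiteness of $\mathsf A(p_J,p_J)$. The upper envelope $\sup_p a_p$ need not be finite here. For the log score with $\mathcal P$ consisting of two point masses, it equals $-\infty$ at every nontrivial mixture.

If $\mathcal O$ is infinite, there may be no real-valued choice.

**Example.** Let $u$ be the fair-coin measure on $\mathcal O=\{0,1\}^{\mathbb N}$. Let $\mathcal P$ consist of the measures $p_{n,b}=u(\,\cdot\mid o_n=b)$ for $n\in\mathbb N$ and $b\in\{0,1\}$. Set
$$\mathsf S(p_{n,b},o)=\begin{cases}-n&\text{if }o_n=b,\\-\infty&\text{otherwise.}\end{cases}$$
The expected score of $p_{n,b}$ is a restriction of the linear function $\mu\mapsto-n\mu(\mathcal O)-\infty\cdot\mu\{o_n\ne b\}$ on finite signed measures. Every false report has expected score $-\infty$, and $g(p_{n,b})=-n$. So the rule is regular and strictly proper. But $u=\tfrac12(p_{n,0}+p_{n,1})$ for every $n$, so any convex extension $G$ of $g$ has $G(u)=-\infty$.

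Thus the range $\overline{\mathbb R}$ in Theorem 1 is needed even for scoring rules. The scoring rule corollary in §2.1 of Frongillo and Kash (arXiv version) is stated with real-valued $G$, and it should allow $-\infty$ when $\mathcal O$ is infinite.

## 3 Property Elicitation

Now let reports come from an arbitrary set $\mathcal R$.

**Definition 3.** A *property* $\Gamma$ assigns to each type $t$ a nonempty set $\Gamma(t)\subseteq\mathcal R$. Its level sets are $\Gamma_r=\{t:r\in\Gamma(t)\}$. It is *non-redundant* if $\Gamma_r\not\subseteq\Gamma_{r'}$ whenever $r\ne r'$. In that case every level set is nonempty.

**Definition 4.** Let $\mathsf A:\mathcal R\times\mathcal T\to\overline{\mathbb R}$, with each $\mathsf A(r,\cdot)$ the restriction of an affine $a_r=\ell_r+c_r$. The score is *$\Gamma$-regular* if it never equals $+\infty$ and is finite whenever $r\in\Gamma(t)$. It *elicits* $\Gamma$ if $\Gamma(t)=\operatorname{argmax}_r\mathsf A(r,t)$ for every $t$.

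We need the familiar description of subgradients by minimization [cf. Rockafellar 1970, Theorem 23.5], which remains true for infinite slopes.

**Fact 3.** *Let $G$ be finite on $\mathcal T$. Let $h(x)=c+d(x-u)$ with $c\in\mathbb R$, $u\in\mathcal T$ and $d$ linear, and suppose $h<\infty$ on $\mathcal T$. Then $d\in\partial G_t$ if and only if $t$ minimizes $G-h$ over $\mathcal T$.*

*Proof.* If $h(t)$ is finite, then $d(x-t)=h(x)-h(t)$, and (2) at $t$ rearranges to $G(t)-h(t)\le G(x)-h(x)$. If $h(t)=-\infty$, then $d(u-t)=\infty$ and both conditions fail at $x=u$. ∎

Write $\partial G=\bigcup_t\partial G_t$.

**Theorem 2** (Frongillo and Kash). *Let $\Gamma$ be non-redundant and let $\mathsf A$ be a $\Gamma$-regular affine score. Then $\mathsf A$ elicits $\Gamma$ if and only if there are a convex $G:\mathsf{Conv}(\mathcal T)\to\overline{\mathbb R}$ finite on $\mathcal T$, a bijection $\varphi$ from $\mathcal R$ onto a subset of $\partial G$, and points $t_r\in\Gamma_r$, such that for all $r$ and $t$,*
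$$r\in\Gamma(t)\iff\varphi(r)\in\partial G_t, \tag{4}$$
$$\mathsf A(r,t)=G(t_r)+\varphi(r)(t-t_r). \tag{5}$$
*If $\mathsf A$ elicits $\Gamma$, every choice of points $t_r\in\Gamma_r$ works.*

*Proof.* Suppose (5) holds for some $G$ finite on $\mathcal T$ and some linear functions $\varphi(r)$. Consider the regret table $\rho(r,t)=G(t)-\mathsf A(r,t)$. Report $r$ is optimal for $t$ exactly when it minimizes the column $\rho(\cdot,t)$. By Fact 3, $\varphi(r)\in\partial G_t$ exactly when $t$ minimizes the row $\rho(r,\cdot)$. If
$$\rho\ge0,\quad\text{with }\rho(r,t)=0\text{ whenever }r\in\Gamma(t), \tag{6}$$
then every row and every column has minimum $0$, and so
$$r\text{ is optimal for }t\iff\rho(r,t)=0\iff\varphi(r)\in\partial G_t. \tag{7}$$

Assume first that (4) and (5) hold. By (4), every point of $\Gamma_r$ minimizes row $r$. One of these points is $t_r$, where $\rho$ vanishes by (5). So (6) holds, and (7) and (4) show that $\mathsf A$ elicits $\Gamma$.

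Now assume that $\mathsf A$ elicits $\Gamma$. Put $g(t)=\max_r\mathsf A(r,t)\in\mathbb R$, and take $G=\check g$ and $\varphi(r)=\ell_r$. As before, $a_r\le G$ for every $r$, so $G=g$ on $\mathcal T$. This gives (6), and (1) gives (5) for any $t_r\in\Gamma_r$. Then (7) is (4). Finally, (4) shows that $\varphi(r)$ lies in $\partial G$ and determines $\Gamma_r$, so $\varphi$ is injective by non-redundancy. ∎

Here too it makes no difference if (2) is required throughout $\mathsf{Conv}(\mathcal T)$. Indeed, when $\rho(r,t)=0$, the tangents with slope $\varphi(r)$ at $t$ and at $t_r$ are the same function on $\mathcal V$, so one lies below $G$ wherever the other does.

## 4 Discussion

The two proofs of Theorem 1 use opposite ends of an interval. Any convex function between $\sup_s a_s$ and $\check g$ agrees with $g$ on $\mathcal T$ and lies above every score, so it satisfies the theorem. Hart and Nisan [2026] describe the corresponding interval for mechanisms. The lower end depends on the whole score. The upper end depends only on the truthful payoff, so one function serves all truthful scores with that payoff.

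Beyond the arithmetic of affine functions, the proof uses only that a supremum of convex functions is convex. Some form of this fact is contained in the theorem itself. Suppose a family of affine functions has a finite, attained maximum at each point of a convex $\mathcal T$. Assigning a maximizer to each type gives a truthful score, and Theorem 1 then says that the maximum is convex. This suggests that little further shortening is possible.
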